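\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\la{\lambda}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Total positivity of Riordan arrays\\ beyond the coefficient matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for total positivity in two classes of Riordan arrays:
those whose coefficient matrix is near a generic banded totally positive one,
and those whose $A$-sequence has at most two terms.
As applications we obtain open sets of totally positive Riordan arrays,
and we find all positive specializations of the dual stable Grothendieck polynomials.
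\end{abstract}

\section{Introduction}

Many triangles of enumerative combinatorics are Riordan arrays \cite{SGWW}.
Let $g,f$ be real formal power series with $g(0)=1$, $f(0)=0$ and $f'(0)\ne0$.
The {\it Riordan array} $R=(g,f)=[r_{n,k}]_{n,k\ge0}$ has entries $r_{n,k}=[x^n]\,gf^k$,
and such arrays multiply by the rule $(g,f)(h,l)=(g\cdot h(f),l(f))$.
The {\it $A$- and $Z$-sequences} of $R$ are the coefficients of the series
$A=\sum a_jy^j$ and $Z=\sum z_jy^j$ determined by
\begin{equation}\label{AZ}
f=xA(f),\qquad g=\frac1{1-xZ(f)}
\end{equation}
(see \cite{HS}). Each row of $R$ is the preceding row times the {\it coefficient matrix}
$$J(R)=\begin{bmatrix}
z_0&a_0\\ z_1&a_1&a_0\\ z_2&a_2&a_1&a_0\\ \vdots&\vdots&&&\ddots
\end{bmatrix}.$$
For instance, $A=1+y$, $Z=1$ gives the Pascal triangle, and $A=(1+y)^2$, $Z=2+y$ gives the Catalan triangle.

A matrix is {\it totally positive} (TP) if it has no negative minor.
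A series $h$ with $h(0)=1$ is a {\it P\'olya frequency} (PF) series if the Toeplitz matrix $(h,x)$ is TP.
By the theorem of Aissen, Edrei, Schoenberg and Whitney \cite{AESW,Kar}, the PF series are exactly
\begin{equation}\label{edrei}
h=e^{\gamma x}\prod_{j\ge1}\frac{1+\alpha_jx}{1-\beta_jx},
\qquad \alpha_j,\beta_j,\gamma\ge0,\quad \sum_j(\alpha_j+\beta_j)<\infty.
\end{equation}

Chen, Liang and Wang \cite[Theorem 2.1]{CLW} proved that $R$ is TP whenever $J(R)$ is.
In that case the $0$th column is a Stieltjes moment sequence \cite{PSZ}.
It is now known that $R$ is also TP if $g$ and $f/x$ are PF \cite{CW},
if the matrix with columns $g,f,xf,x^2f,\ldots$ is TP \cite{MMW},
or if $J(R)$ is a TP matrix plus a nonnegative scalar matrix \cite{DDPS}.
The array $(1,f)$ is TP if $1/\bar f'$ is PF, where $\bar f$ is the compositional inverse of $f$ \cite{Zhu}.
See \cite{DL,MXZ} for further criteria, and \cite{Slo} for counterexamples to some converses.
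All of these conditions are only sufficient.

Our aim is to find conditions that are also necessary.
In Section 2 we show that near a generic banded TP coefficient matrix,
the hypothesis of Chen, Liang and Wang can be replaced by a condition at a single zero of $A$,
and that this condition is exact.
We then classify all TP arrays with $A=1+cy$, which extends \eqref{edrei},
and apply the result to a problem of Yeliussizov \cite{Yel}.
Section 3 describes what remains open.

\section{Main results and applications}

Let $0<\rho_1\le\cdots\le\rho_d$ and $A_j=\prod_{i=1}^j(1+y/\rho_i)$, with $A_0=1$.
Let $R^*$ be the Riordan array whose $A$- and $Z$-sequences are given by
\begin{equation}\label{base}
A^*=A_d,\qquad Z^*=\sum_{j=0}^dc_jA_j,\qquad c_0,\ldots,c_d\ge0.
\end{equation}
Lemma \ref{cone} will show that $J(R^*)$ is TP, and that a generic banded TP coefficient matrix has this form.

\begin{thm}\label{local}
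Suppose that $d\ge2$ and $c_1>0$, and that $\rho_2<\rho_3$ if $d\ge3$.
Then there is $\varepsilon>0$ with the following property.
Let $R$ be any Riordan array for which $A$ and $Z$ converge in $|y|<1/\varepsilon$
and satisfy $|A-A^*|<\varepsilon$ and $|Z-Z^*|<\varepsilon$ there.
Then the following are equivalent.
\begin{itemize}
\item[\rm(i)] $R$ is TP.
\item[\rm(ii)] $A(-\rho)=0$ and $Z(-\rho)\ge0$, where $\rho$ is the least modulus of a zero of $A$.
\item[\rm(iii)] $(r_{n,0})_{n\ge0}$ is a Stieltjes moment sequence.
\end{itemize}
\end{thm}

Here $J(R)$ need not be banded, and it may have negative entries.
The proof uses three lemmas.
Write $R(I,K)$ for the minor with rows $I$ and columns $K$, and put $[m]=\{0,\ldots,m-1\}$.
The first lemma collects standard facts \cite{Pin}.
Part (ii) is due to Cryer and part (iii) to Gantmacher and Krein.

\begin{lem}\label{std}
\begin{itemize}
\item[\rm(i)] Products and entrywise limits of row-finite TP matrices are TP.
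If a lower triangular TP matrix is invertible, then $(-1)^{n-k}$ times the $(n,k)$ entry of its inverse is nonnegative.
\item[\rm(ii)] A lower triangular matrix $R$ is TP if $R(n+[m],[m])>0$ for all $n\ge0$ and $m\ge1$.
\item[\rm(iii)] A finite nonsingular TP matrix with positive subdiagonal and superdiagonal
has a power all of whose minors are positive.
\end{itemize}
\end{lem}

\begin{lem}\label{nec}
Let $R$ be any TP Riordan array such that $A$ and $Z$ converge in a disc about $0$ containing a zero of $A$.
Then condition {\rm(ii)} of Theorem \ref{local} holds.
\end{lem}

\begin{proof}
By \eqref{AZ}, column $k$ of $R^{-1}$ has generating function $(1-yZ/A)(y/A)^k$. Hence
$$\bigl(A(-y)+yZ(-y)\bigr)\,y^k/A(-y)^{k+1}$$
has nonnegative coefficients.
For large $k$ its radius of convergence is $\rho$, so $A(-\rho)=0$ by Pringsheim's theorem.
The case $k=0$ gives $A(-y)+yZ(-y)>0$ on $[0,\rho)$, and so $Z(-\rho)\ge0$.
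\end{proof}

\begin{lem}\label{cone}
The matrix $J(R^*)$ is TP.
Conversely, if $J(R)$ is TP and $A$ is a polynomial with $a_0=1$ and simple zeros,
then $(A,Z)$ has the form \eqref{base}.
\end{lem}

\begin{proof}
Minors that meet column $0$ are linear in $Z^*$, so we may take $Z^*=A_j$.
Then $J(R^*)$ is the product of $(A_j,y)$ and the matrix obtained by placing the column
$(1,0,0,\ldots)'$ before $(A_d/A_j,y)$. Both factors are TP.

Conversely, $A$ is PF, so $A=A_d$ with $0<\rho_1<\cdots<\rho_d$.
Minors of orders $1$ and $2$ give $\deg Z\le d$ and $z_d\ge0$.
Thus $Z=\sum c_jA_j$ with $c_d\ge0$, and $c_j$ has the sign of the divided difference
$Z[-\rho_1,\ldots,-\rho_{j+1}]$.
Fix $j<d$ and regard the minor $J(R)(j+[N+1],[N+1])$ as a linear functional $\ell$ of $Z$.
The value $\ell(y^j)$ is the Schur polynomial $s_{(N^{j+1})}(1/\rho_1,\ldots,1/\rho_d)>0$.
Since $\ell(y^iA)=0$ for $i<N$, we have $\ell(y^k)=\sum_iu_i(-\rho_i)^k$ for $k<N+d$.
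Rescale $\ell$ so that $\sum u_i^2=1$, and let $N\to\infty$.
The equations $\ell(y^k)=0$ for $N+j<k<N+d$ force $u_i\to0$ for $i>j+1$.
The equations $\ell(y^k)=0$ for $k<j$ then show that each limit point of $(u_i)$
represents a positive multiple of the divided difference. Hence $c_j\ge0$.
\end{proof}

The proof of Theorem \ref{local} uses a closed curve on which $A(y)/y$ is real.
Shapiro and \v{S}tampach \cite{SS} used such curves to study spectra of Toeplitz matrices.
The use of Chebyshev systems to control determinants of moments
comes from the theory of multiple orthogonal polynomials \cite{NS}.

\begin{proof}[Proof of Theorem \ref{local}]
Lemma \ref{nec} shows that (i) implies (ii).
For the rest, it is enough to take a sequence of pairs $(A,Z)$ tending to $(A^*,Z^*)$ uniformly on every disc,
and to treat all but finitely many of its terms.
We suppress the index, discard finitely many terms when necessary, and mark the objects attached to $R^*$ by a star.
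The constant sequence is allowed. Put $\la(y)=A(y)/y$.

\medskip\noindent{\it Step 1. The curve.}
The function $\la^*$ has $d$ critical points in $\mathbb C$.
One of them, $y_+$, is positive.
By Rolle's theorem the others are negative, and exactly one of them, $y_-$, lies in $[-\rho_2,0)$.
It belongs to $[-\rho_2,-\rho_1]$, and both $y_\pm$ are simple.
Put $\alpha^*=\la^*(y_-)\ge0$ and $\beta^*=\la^*(y_+)$.

On the ray $\arg y=\theta\in(0,\pi)$, the sum $\sum_j\arg(1+y/\rho_j)$ increases strictly from $0$,
and it is at least $\theta$ when $|y|=\rho_2$.
So it equals $\theta$ at exactly one point, and $\la^*>0$ there.
As $\theta$ tends to $0$ or $\pi$, this point tends to $y_+$ or $y_-$,
because $\la^*$ takes the same value at its conjugate and is locally injective at all other points of $[-\rho_2,\rho_2]$.
The resulting arc and its reflection form a Jordan curve $\Gamma^*$ around $0$.
The function $\la^*$ is strictly monotone on the arc.
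It has a minimum at $y_+$ along the real axis, hence a maximum along the arc, so $\alpha^*<\beta^*$.

For $t\ge0$ we select two roots $y_0,y_1$ of $\la^*(y)=t$.
They are the roots in $[-\rho_2,-\rho_1]$ if $t\le\alpha^*$,
the roots on $\Gamma^*$ if $\alpha^*\le t\le\beta^*$, and the positive roots if $t\ge\beta^*$.
This pair varies continuously and never meets a third root. We claim that
\begin{equation}\label{Zpos}
Z^*[y_0,y_1]\ge c_1/\rho_1>0\qquad(t\ge0).
\end{equation}
We have to check that $A_j[y_0,y_1]\ge0$ for $j\ge2$. This is clear for $t\ge\beta^*$.
For $\alpha^*<t<\beta^*$ it holds because $0<\arg A_j\le\theta<\pi$ on the upper arc,
and the case $t=\alpha^*$ follows by continuity.
For $t<\alpha^*$ we have $A_j(y)=ty/\prod_{i>j}(1+y/\rho_i)$ at both roots,
and the right side is nondecreasing on $[-\rho_2,0]$.

Fix $T>1+\max\{\beta^*,\max_{|y|\le\rho_2}|Z^*|\}$, and a thin convex complex neighbourhood $\Omega$ of $[0,T]$.
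By Rouch\'e's theorem, the pair $y_0,y_1$ persists for the equation $\la(y)=t$ with $t\in\Omega$.
Symmetric analytic functions of the pair are analytic in $\Omega$ and converge along our sequence.
Therefore $Z[y_0,y_1]$ has no zero in $\Omega$ and is positive for real $t$.
Also $(y_0-y_1)^2$ has exactly two zeros in $\Omega$.
They are simple and real, say $\alpha<\beta$, and $(y_0-y_1)^2<0$ between them.
For $t\in[\alpha,\beta]$ the roots trace a Jordan curve $\Gamma$, which tends to $\Gamma^*$.
Since $\la$ is real on $\Gamma$ and has one simple pole inside,
it maps the interior conformally onto $\widehat{\mathbb C}\setminus[\alpha,\beta]$.
Let $Y$ be the inverse map. Then $f(x)=Y(1/x)$.

\medskip\noindent{\it Step 2. Moments.}
For a polynomial $p=\sum p_ky^k$, equation \eqref{AZ} gives, for large $z$,
$$C_p(z):=\frac{p(Y(z))}{z-Z(Y(z))}=\sum_{n\ge0}z^{-n-1}\sum_kr_{n,k}p_k.$$
We have $\im Z>0$ on the open upper arc of $\Gamma$, hence in the upper half of its interior.
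As $Y$ maps the upper half-plane into the lower one, $\im(z-Z(Y(z)))\ge\im z$ for $\im z>0$.
Consequently
$$C_1(z)=\int\frac{d\mu(t)}{z-t}$$
for a probability measure $\mu$, which has positive density on $(\alpha,\beta)$.
On each of $(-\infty,\alpha)$ and $(\beta,\infty)$, the function $z-Z(Y(z))$ is real and strictly increasing.
So each of these intervals carries at most one atom and no other mass.
The support of $\mu$ lies in $(-T,T)$, and $\mu\to\mu^*$ weakly because the moments converge.

The two zeros of $A$ of least modulus are the roots $y_0,y_1$ at $t=0$.
They are real exactly when $\alpha\ge0$. In that case $Y(0-)=-\rho$,
and $z-Z(Y(z))$ has no negative zero exactly when $Z(-\rho)\ge0$.
Thus (ii) says that $\mu$ is supported in $[0,\infty)$.
A compactly supported measure is determined by its moments, so (ii) and (iii) are equivalent.
From now on we assume them and prove (i). Note that they hold for $R^*$, since $Z^*(-\rho_1)=c_0$.

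The expression
\begin{equation}\label{Phi}
\Phi_p(t)=\frac{p(y_0)(t-Z(y_1))-p(y_1)(t-Z(y_0))}{Z(y_0)-Z(y_1)}
\end{equation}
is symmetric in $y_0,y_1$ and analytic in $\Omega$.
The same is true of $C_p-\Phi_pC_1=-p[y_0,y_1]/Z[y_0,y_1]$.
Integrating around the support of $\mu$, we obtain
\begin{equation}\label{mom}
C_p(z)=\int\frac{\Phi_p(t)\,d\mu(t)}{z-t},\qquad r_{n,k}=\int t^n\phi_k(t)\,d\mu(t),
\end{equation}
where $\phi_k=\Phi_{y^k}$. In particular $\phi_0=1$.
Let $\Delta=\prod_{i<j}(t_j-t_i)$.
For a set $K$ of $m$ columns put $\Theta_K=\det[\phi_k(t_i)]_{1\le i\le m,\,k\in K}/\Delta$, which is analytic in $\Omega^m$.
Andr\'eief's identity gives
\begin{equation}\label{andr}
R(n+[m],K)=\int_{t_1<\cdots<t_m}\Theta_K\,(t_1\cdots t_m)^n\Delta^2\,d\mu(t_1)\cdots d\mu(t_m).
\end{equation}
By Lemma \ref{std}(ii), it remains to show that this is positive for $K=[m]$.

\medskip\noindent{\it Step 3. Minors of large order.}
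We find $m_0$, independent of the term of the sequence, such that for $m\ge m_0$
the function $\Theta_{[m]}$ has no zero with $0\le t_1<\cdots<t_m\le T$.
Its sign is then constant, and it is positive by \eqref{andr} with $n=0$.
This will settle all $m\ge m_0$.

Let $\Psi$ map $\widehat{\mathbb C}\setminus[-2,2]$ conformally onto the exterior of $\Gamma$,
with $\Psi(w)/w$ tending to a positive limit at $\infty$.
Its two boundary values at a point of $[-2,2]$ are conjugate,
so $Q=\la\circ\Psi$ extends analytically across that segment.
By Carath\'eodory's convergence theorem and the maximum principle, $Q\to Q^*$ uniformly on every disc.
The entire function $Q^*$ grows like $w^{d-1}$, so it is a polynomial of degree $d-1$, with positive leading coefficient.
Its zeros correspond to $-\rho_2,\ldots,-\rho_d$.
Hence they lie in $(-\infty,-2]$, and the largest one, $-q$, is simple.

Let $\I$ be the interval starting at $-q$ that $Q^*$ maps increasingly onto $[0,T]$. It contains $[-2,2]$.
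For $v\in\I$ put
$$D_v=\bigcup_{u\in\I}\{w:|w-u|\le|v-u|\}.$$
This set contains $\I$. It is the union of the two discs whose centres $u$ are the endpoints of $\I$.
Let $w\in D_v$ and $w\ne v$.
In the left disc $\re Q^*(w)<Q^*(v)$, because $Q^*(z-q)$ has nonnegative coefficients and a positive linear term.
In the right disc $\re w>v$, so $|Q^*(w)|>Q^*(v)$.
Since the derivative of $Q^*$ is positive on $\I$, we conclude that $Q^*[v,w]\ne0$ for all $w\in D_v$.

By compactness we may enlarge $\I$ slightly at both ends and fix $\eta>0$ so that the following hold along the sequence.
First, $[0,T]\subset Q(\I)$.
Second, $Q$ maps the $2\eta$-neighbourhood $U$ of $\I$ injectively into $\Omega$.
Third, $|Q[v,w]|$ has a fixed positive lower bound for $v\in\I$ and ${\rm dist}(w,D_v)\le\eta$.

For $w\in U\setminus\I$ and $t=Q(w)$, the selected roots are $y_0=Y(t)$ and $y_1=\Psi(w)$.
This is clear near $(-2,2)$, and follows elsewhere by continuation.
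Put $X=(Z(y_1)-Z(y_0))\,C_1(t)$. Then \eqref{Phi} reads
\begin{equation}\label{jump}
X\,\Phi_p(Q)=p(\Psi)-(Q-Z(\Psi))\,C_p(Q).
\end{equation}
The factors $Z[y_0,y_1]$, $y_1-y_0$ and $C_1(t)$ of $X$ have no zeros in $U\setminus\I$,
and their winding numbers around $\I$ are $0$, $1$ and $-1$.
So $\log X$ is single-valued. Splitting it by Cauchy's formula gives $X=G/B$,
where $G$ is analytic and zero-free in $U$, and $B$ is analytic and zero-free in $\widehat{\mathbb C}\setminus\I$ with $B(\infty)=1$.
Both factors converge locally uniformly along the sequence.

Suppose that $\Theta_{[m]}$ vanishes at distinct points $t_i=Q(v_i)$ with $v_i\in\I$.
Then some $p\ne0$ of degree less than $m$ has $\Phi_p(t_i)=0$ for all $i$.
Put $\omega(w)=\prod_{i=1}^m(w-v_i)$, so that $W=G\,\Phi_p(Q)/\omega$ is analytic in $U$.
Let $u\in\I$. Multiply \eqref{jump} by $B(w)/(\omega(w)(w-u))$ and integrate around $\I$.
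The term with $p(\Psi)$ is analytic off $\I$ and is $O(w^{-2})$ at infinity, so it contributes nothing.
Using \eqref{mom} in the other term, we get
$$W(u)=\frac{-1}{2\pi i}\int_{\I}\frac{W(v)}{G(v)}
\oint\frac{\omega(v)}{\omega(w)}\,
\frac{B(w)\bigl(Q(w)-Z(\Psi(w))\bigr)}{(w-u)\bigl(Q(w)-Q(v)\bigr)}\,dw\;d\mu(Q(v)).$$
For each $v$, move the inner contour to the curve ${\rm dist}(w,D_v)=\eta$. No singularity is crossed.
On this curve $|w-v_i|\ge|v-v_i|+\eta$ for every $i$, and the last fraction is uniformly bounded. Therefore
$$\max_{\I}|W|\le C\left(\frac{|\I|}{|\I|+\eta}\right)^m\max_{\I}|W|,$$
where $C$ does not depend on $m$, on the $v_i$, or on the term of the sequence.
For large $m$ this forces $W=0$. Then $\Phi_p=0$, so $C_p=0$ and $p=0$, a contradiction.

\medskip\noindent{\it Step 4. Minors of small order.}
Fix $m<m_0$ and write $J=J(R^*)$.
By Lemma \ref{cone} and \cite[Theorem 2.1]{CLW}, both $J$ and $R^*$ are TP.
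Multiplying $J$ on the left by $(1/A^*,y)$ shows that, for $l\ge1$,
$$J([l],[l])=[y^{l-1}]\frac{Z^*(-y)}{A^*(-y)}=\sum_jc_j\,[y^{l-1}]\prod_{i>j}\frac1{1-y/\rho_i}>0.$$
Hence $R^*(n+[m],[m])=J^n([m],[m])\ge J([m],[m])^n>0$ for each $n$.
So if infinitely many terms of the sequence had a minor $R(n+[m],[m])\le0$, the corresponding $n$ would tend to infinity.

Let $t^*$ be the largest point of the support of $\mu^*$, and put $\mathbf t=(\beta^*,\ldots,\beta^*,t^*)\in\mathbb R^m$.
By Step 2, in \eqref{andr} we have $t_i\le\beta^*+o(1)$ for $i<m$ and $t_m\le t^*+o(1)$.
In the limiting region, the product $t_1\cdots t_m$ attains its maximum only at $\mathbf t$.
Moreover, every neighbourhood of $\mathbf t$ has $\Delta^2d\mu^m$-measure bounded away from $0$,
because $\mu\to\mu^*$ and $\mu^*$ has positive density on $(\alpha^*,\beta^*)$.
Thus the weight in \eqref{andr}, divided by its total mass, tends to the point mass at $\mathbf t$ as $n\to\infty$.
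The minor, divided by the same mass, tends to $\Theta^*_K(\mathbf t)$.
It now suffices to prove that $\Theta^*_{[m]}(\mathbf t)>0$.

Applying this limit to $R^*$ itself gives $\Theta^*_K(\mathbf t)\ge0$ for all $K$.
Comparing moments in \eqref{mom} gives $t\phi_k^*=\sum_j\phi_j^*J_{j,k}$, and this sum is finite.
Hence $1,t,\ldots,t^{m-1}$ are finite combinations of the $\phi^*_k$.
By the Cauchy--Binet formula, the constant $1$ is then a combination of the $\Theta^*_K$,
so $\Theta^*_{K_0}(\mathbf t)>0$ for some $K_0$. The same formula gives
$$(t_1\cdots t_m)^N\,\Theta^*_{[m]}=\sum_K\Theta^*_K\,J^N(K,[m]).$$
The entries $a_0,a_2,z_1$ of $J$ are positive, so Lemma \ref{std}(iii) applies to its leading principal submatrices.
Hence $J^N(K_0,[m])>0$ for some $N$, and $\Theta^*_{[m]}(\mathbf t)>0$ follows.
\end{proof}

We turn to the special arrays studied in \cite{CLW}.

\begin{rem}
For the recursive matrices, $A=1+sy+ty^2$ and $Z=a+by$ with nonnegative parameters.
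If $t>0$, condition (ii) says that $s^2\ge4t$ and $a(s+\sqrt{s^2-4t})/2\ge b$.
These are the sufficient conditions of \cite{CLW}, and Lemma \ref{nec} shows that they are necessary.
\end{rem}

An array is {\it quasi-consistent} if $Z=(A-a_0)/y$.
Such an array is TP when $A$ is PF \cite{CLW}.

\begin{cor}\label{open}
Let $d\ge2$, $\rho_1<\cdots<\rho_d$ and $c_0,c_1>0$.
If $\varepsilon$ is small enough, then every array $R$ in Theorem \ref{local} is TP.
In particular, a quasi-consistent array is TP whenever $A$ is sufficiently close, in this sense,
to a PF polynomial of degree at least $2$ with simple zeros.
\end{cor}

\begin{proof}
The simple zero $-\rho_1$ stays real under perturbation, and $Z^*(-\rho_1)=c_0>0$. So (ii) holds.
For the last statement, note that $(A_d-1)/y=\sum_{j<d}A_j/\rho_{j+1}$.
\end{proof}

\begin{rem}
For example, the quasi-consistent array with $A=1+3y+2y^2-\delta y^3$ is TP for small $\delta>0$.
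Its coefficient matrix has negative entries off the diagonal.
Neither $f/x$ nor $1/\bar f'=A^2/(A-yA')$ is PF, since the first has a branch point and the second has a negative pole.
So none of the criteria stated in Section 1 applies.
More generally, one may add to $1+3y+2y^2$ a small multiple of any real series that is bounded on a large disc.
Thus the series $A$ of a TP array can have a natural boundary,
and no product formula like \eqref{edrei} describes these series.
\end{rem}

The situation is quite different when $A$ has degree at most $1$.
We may assume $A=1+cy$ with $c\ge0$, so that $f=\varphi_c$, where
$$\varphi_t=\frac{x}{1-tx},\qquad \varphi_t(\varphi_s)=\varphi_{s+t}.$$
The next theorem makes no assumption on the $Z$-sequence. Its case $c=0$ is \eqref{edrei}.

\begin{thm}\label{pascal}
Let $c\ge0$. The Riordan array $(g,\varphi_c)$ is TP if and only if
\begin{equation}\label{class}
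g=\exp\left(\int_{[0,c]}\frac{x\,d\nu(t)}{1-tx}\right)
\prod_{j\ge1}(1+\alpha_jx)\prod_{j\ge1}\frac{1-cx}{1-(c+\beta_j)x},
\end{equation}
where $\nu$ is a finite positive measure, $\alpha_j,\beta_j\ge0$ and $\sum_j(\alpha_j+\beta_j)<\infty$.
\end{thm}

We cut the array into TP factors that are nearly Toeplitz, in the spirit of Loewner \cite{Loe}, and then apply \eqref{edrei}.
The cut is made with a table of Pad\'e type. For PF series, Pad\'e tables were studied by Arms and Edrei \cite{AE}.

\begin{lem}\label{split}
If $c>0$ and $R=(g,\varphi_c)$ is TP, then $R$ is a product of TP arrays
$(h,\varphi_s)$ and $(\tilde h,\varphi_{c-s})$ with $c/2\le s\le2c/3$.
\end{lem}

\begin{proof}
By scaling we take $c=1$.
The entries of both factors are bounded by those of $R$, so the conclusion passes to limits.
We may therefore replace $R$ by $(e^{\epsilon x},x)R$.
All minors of $(e^{\epsilon x},x)$ that are not forced to vanish by triangularity are positive,
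and so the same now holds for $R$. Put $g_1=g'(0)$.

Deleting the first $k$ rows and columns of $R$ leaves $(g/(1-x)^k,\varphi_1)$.
The first $m+1$ columns of this array span the series $gq/(1-x)^{m+k}$ with $q$ a polynomial of degree at most $m$.
By Cramer's rule, the series in this span whose coefficients of $x^{n+1},\ldots,x^{n+m}$ vanish
are the multiples of a single series $F^k_{n,m}$ with constant term $1$.
Moreover $\pi^k_{n,m}:=[x^n]F^k_{n,m}>0$, and the last of the $m+1$ columns occurs in $F^k_{n,m}$ with sign $(-1)^m$.
Put
$$S_k(n,m)=[x]F^k_{n,m},\qquad t_k=S_{k+1}-S_k.$$
For $n,m\ge1$ we have $S_k(0,m)=0$ and $S_k(n,0)=g_1+k$. With $t=t_k(n,m)$, we also have
\begin{align}
F^k_{n,m}-F^k_{n-1,m}&=\bigl(S_k(n,m)-S_k(n-1,m)\bigr)\,xF^{k+1}_{n-1,m-1},\label{ra}\\
F^k_{n,m-1}-F^k_{n,m}&=\bigl(S_k(n,m-1)-S_k(n,m)\bigr)\,xF^{k+1}_{n-1,m-1},\label{rb}\\
F^{k+1}_{n,m}-F^k_{n,m}&=t\,xF^{k+1}_{n-1,m},\label{rc}\\
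F^k_{n,m}-(1-x)F^{k+1}_{n,m}&=(1-t)\,xF^{k+1}_{n,m-1}.\label{rd}
\end{align}
Indeed, each left side divided by $x$ has the form and the vanishing coefficients that characterize the series on the right.
Comparing coefficients of $x^n$ in \eqref{ra}, and of the last column in \eqref{rb},
shows that $S_k$ is strictly increasing in $n$ and strictly decreasing in $m$.

\medskip\noindent{\it Step 1. Finite factorizations.}
Let $L_{n,m}$ be the matrix of order $n+1$ whose $k$th column lists the coefficients of $1,x,\ldots,x^n$ in $x^kF^k_{n-k,m}$.
Adding \eqref{ra} and \eqref{rb} gives
$$L_{n,m}=(L_{n-1,m+1}\oplus[1])(1-D)^{-1},$$
where $D$ is nonnegative and supported on the subdiagonal.
The matrix $(1-D)^{-1}$ is a product of nonnegative bidiagonal matrices, so $L_{n,m}$ is TP by induction on $n$.
Since $L_{n+m,0}$ is a leading principal submatrix of $R$, iteration also shows that
$[r_{i,j}]_{0\le i,j\le n}=L_{n,m}M_{n,m}$, where $M_{n,m}$ is TP and lower unitriangular.
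In particular, the entries of $L_{n,m}$ are bounded by those of $R$.

\medskip\noindent{\it Step 2. Two averaging identities.}
Let $n,m\ge1$ and $t=t_k(n,m)$.
Adding \eqref{rc} and \eqref{rd} gives $F^{k+1}_{n,m}=tF^{k+1}_{n-1,m}+(1-t)F^{k+1}_{n,m-1}$.
Hence $\pi^{k+1}_{n,m}=(1-t)\pi^{k+1}_{n,m-1}$ and
\begin{equation}\label{back}
S_{k+1}(n,m)=tS_{k+1}(n-1,m)+(1-t)S_{k+1}(n,m-1).
\end{equation}
It follows that $0<t<1$.
Equation \eqref{ra}, and the sum of \eqref{ra} and \eqref{rb}, give two expressions for $\pi^k_{n+1,m}$:
$$\bigl(S_k(n+1,m)-S_k(n,m)\bigr)\pi^{k+1}_{n,m-1}=\bigl(S_k(n+1,m)-S_k(n,m+1)\bigr)\pi^{k+1}_{n,m}.$$
Therefore
\begin{equation}\label{forw}
S_k(n,m)=tS_k(n+1,m)+(1-t)S_k(n,m+1).
\end{equation}

Put $U_k(n,m)=S_k(n,m)-kn/(n+m)$ for $(n,m)\ne(0,0)$. We claim that
\begin{equation}\label{bound}
0\le U_k\le g_1.
\end{equation}
This holds for $k=0$, and for all $k$ when $nm=0$. Equation \eqref{back} can be written as
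$$U_{k+1}+\frac{k+1}{n+m-1}(U_{k+1}-U_k)=tU_{k+1}(n-1,m)+(1-t)U_{k+1}(n,m-1),$$
where the left side is evaluated at $(n,m)$.
So $U_{k+1}(n,m)$ is a convex combination of $U_k(n,m)$, $U_{k+1}(n-1,m)$ and $U_{k+1}(n,m-1)$.
The claim follows by induction on $k$ and on $n+m$.

\medskip\noindent{\it Step 3. Passage to the limit.}
For fixed $m$, the increments of $S_k$ in $n$ have sum at most $g_1+k$.
By averaging, we can choose $n=n(m)\in[m,2m]$ so that
$$S_k(n-i,m)-S_k(n-i-1,m)\to0\qquad(m\to\infty)$$
for all fixed $k,i\ge0$.
Pass to a subsequence along which $n/(n+m)\to s\in[1/2,2/3]$ and, for all $k$,
$t_k(n,m)\to\tau_k$ and $F^k_{n,m}\to F^k$ coefficientwise.
By \eqref{ra}, $F^k_{n-i,m}\to F^k$ for each $i$. By \eqref{rc}, $F^{k+1}=F^k/(1-\tau_kx)$.

We show that $\tau_{k-1}=\tau_k$ for $k\ge1$. Let $N=n+m$, and consider the staircase
$$P_{2i-1}=(i-1,N-i),\qquad P_{2i}=(i,N-i)$$
from $P_1=(0,N-1)$ to $P_{2N-1}=(N-1,0)$.
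It passes through $P_{2n}=(n,m)$, and every $S_l$ increases along it.
Put $\delta_j=S_k(P_j)-S_k(P_{j-1})$ and $e(t)=t/(1-t)$. Then $\delta_{2n}\to0$.
By \eqref{back} and \eqref{forw}, for $1<j<2N-1$,
\begin{equation}\label{ratio}
\frac{\delta_{j+1}}{\delta_j}=
\begin{cases}e(t_{k-1}(P_j))&\text{if $j$ is even},\\ 1/e(t_k(P_j))&\text{if $j$ is odd}.\end{cases}
\end{equation}

Suppose that $\tau_{k-1}<\tau_k$. Choose $\eta>0$ and $\tau_{k-1}+\eta<a<b<\tau_k-\eta$.
Let $m$ be large and $j\ge2n$.
As long as $S_k(P_j)\le S_k(P_{2n})+\eta$, the monotonicity of $S_{k\pm1}$ gives $t_{k-1}(P_j)<a$ and $t_k(P_j)>b$.
By \eqref{ratio}, the increments then shrink by a factor $e(a)/e(b)<1$ every two steps,
and so their sum is $O(\delta_{2n})$.
This is eventually less than $\eta$, so by induction the estimate persists to the end of the staircase.
Thus $g_1+k-S_k(n,m)\to0$. But this quantity is at least $k/3$ by \eqref{bound}.

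If $\tau_{k-1}>\tau_k$, choose $\tau_k+\eta<a<b<\tau_{k-1}-\eta$ and move towards $P_1$.
As long as $S_k(P_j)\ge S_k(P_{2n})-\eta$, we have $t_k(P_j)<a$ and $t_{k-1}(P_j)>b$,
so the increments again shrink geometrically.
This gives $S_k(n,m)\to0$, whereas $S_k(n,m)\ge k/2$ by \eqref{bound}.

Hence all $\tau_k$ are equal. By \eqref{bound}, $k|\tau_0-s|\le g_1$ for every $k$, so $\tau_0=s$.
Therefore $L_{n,m}$ converges entrywise to $L=(F^0,\varphi_s)$, and $M_{n,m}$ converges to $L^{-1}R$.
Both limits are TP, and the second has the form $(\tilde h,\varphi_{1-s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pascal}]
For $s\ge0$ the array $(1,\varphi_s)$ is TP, since its coefficient matrix is nonnegative and bidiagonal.
If $h_1,\ldots,h_l$ are PF and $0\le t_1\le\cdots\le t_l\le c$, then
$$\Bigl(\prod_ih_i(\varphi_{t_i}),\varphi_c\Bigr)
=(1,\varphi_{t_1})(h_1,x)(1,\varphi_{t_2-t_1})\cdots(h_l,x)(1,\varphi_{c-t_l})$$
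is TP. The last product in \eqref{class} equals $\prod_j(1-\beta_j\varphi_c)^{-1}$.
So \eqref{class} is sufficient when $\nu$ has finite support, and the general case follows by a limit.

For necessity, let $\M_c$ be the set of finite positive measures on $\mathbb R$ that have
a nondecreasing integer-valued density on $(-\infty,0)$ and a nonincreasing integer-valued density on $(c,\infty)$.
Write $\widehat\xi=\int\varphi_t\,d\xi(t)$.
Since $\int_b^a\varphi_t\,dt=\log\frac{1-bx}{1-ax}$,
formula \eqref{class} says that $\log g=\widehat\xi$ for some $\xi\in\M_c$.
The measures in $\M_c$ with mass at most a given bound have a common compact support,
and they form a weakly compact set by Helly's theorem.
So it suffices to approximate $\log g$ coefficientwise by such series $\widehat\xi$.

Fix $K\ge1$ and $\eta>0$, and let $\|\cdot\|$ be the largest absolute value of the coefficients of $x,\ldots,x^K$.
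We claim that for all small $s\ge0$ and every TP array $(h,\varphi_s)$ with $u:=h'(0)\le g'(0)$,
there is $\xi\in\M_0$ with
\begin{equation}\label{approx}
\|\log h-\widehat\xi\|\le\eta u.
\end{equation}
Otherwise take counterexamples with $s\to0$. Minors of order $2$ give
$$0\le[x^n]h\le u(u+s)\cdots(u+(n-1)s),$$
so we may assume that $h$ converges coefficientwise.
If $u\to0$, then $\|\log h-ux\|=O(u(u+s))$, and the mass $u$ at $0$ eventually satisfies \eqref{approx}.
If not, the limit of $h$ is PF, and the measure given by \eqref{edrei} eventually satisfies \eqref{approx}.
This proves the claim.

Repeated use of Lemma \ref{split} writes $(g,\varphi_c)$ as a product of TP arrays $(h_i,\varphi_{s_i})$
with all $s_i$ as small as we please.
With $t_i=s_1+\cdots+s_{i-1}$, we have
$$\log g=\sum_i\log h_i(\varphi_{t_i}),\qquad \sum_ih_i'(0)=g'(0).$$
Choose $\xi_i$ for $h_i$ as in \eqref{approx}, translate it by $t_i$, and let $\xi$ be the sum of the translates.
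Then $\xi\in\M_c$ and $\widehat\xi=\sum_i\widehat\xi_i(\varphi_{t_i})$.
Hence $\|\log g-\widehat\xi\|\le C\eta g'(0)$, where $C$ depends only on $K$ and $c$.
\end{proof}

Our last application concerns the dual stable Grothendieck polynomials $\mathsf g_\sigma$ of Lam and Pylyavskyy \cite{LP}.
A homomorphism $\psi$ from the algebra of symmetric functions to $\mathbb R$ is determined by the series
$H=\sum_n\psi(h_n)x^n$, where the $h_n$ are now the complete symmetric functions.
Yeliussizov \cite{Yel} studied the $\psi$ that are nonnegative on all $\mathsf g_\sigma$,
and left their classification as a conjecture. Theorem \ref{pascal} determines them.

\begin{cor}
We have $\psi(\mathsf g_\sigma)\ge0$ for all partitions $\sigma$ if and only if $H$ has the form \eqref{class} with $c=1$.
\end{cor}

\begin{proof}
Write $\mathsf g_{\sigma/\tau}(H)$ for $\psi(\mathsf g_{\sigma/\tau})$. We use the following known facts \cite{LP,Tak}.
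The difference $\mathsf g_\sigma-s_\sigma$ is Schur positive, and
$$\mathsf g_{\sigma/\tau}(H_1H_2)=\sum_\kappa\mathsf g_{\kappa/\tau}(H_1)\,\mathsf g_{\sigma/\kappa}(H_2).$$
If $\sigma/\tau$ has $r$ nonempty columns, then $\mathsf g_{\sigma/\tau}(1/(1-ax))=a^r$.
Also $\mathsf g_{\sigma/\tau}(1-bx)$ equals $(-b)^r(1-b)^{|\sigma/\tau|-r}$ if $\sigma/\tau$ is a vertical strip, and $0$ otherwise.

For $H=(1-bx)/(1-ax)$, the sum over $\kappa$ factors over the nonempty columns of $\sigma/\tau$.
Suppose that a column has $l$ boxes, of which $e$ end their rows.
It contributes $a(1-b)^e$ if $e<l$, and $(a-b)(1-b)^{l-1}$ if $e=l$.
So all $\mathsf g_{\sigma/\tau}(H)$ are nonnegative when $a\ge0$ and $b\le\min\{a,1\}$.
Every series \eqref{class} with $c=1$ is a limit of finite products of these factors, because
$$e^{u\varphi_t}=\lim_{N\to\infty}\left(\frac{1-tx}{1-(t+u/N)x}\right)^N.$$
This proves sufficiency, for skew shapes as well.

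Conversely, let all $\mathsf g_\sigma(H)\ge0$, and put $g=e^{\epsilon x}H$ with $\epsilon>0$.
Then $\mathsf g_\sigma(g)\ge\mathsf g_\sigma(e^{\epsilon x})\ge s_\sigma(e^{\epsilon x})>0$.
The Jacobi--Trudi formula \cite{LN} states that
$$\mathsf g_\sigma(g)=\det\bigl[\,[x^{\sigma_i-i+j}]\,g/(1-x)^{i-1}\bigr]_{i,j}.$$
For $\sigma=(n^m)$ this is the minor $R(n+[m],[m])$ of $R=(g,\varphi_1)$.
So $R$ is TP by Lemma \ref{std}(ii).
Letting $\epsilon\to0$, we see that $(H,\varphi_1)$ is TP, and Theorem \ref{pascal} applies.
\end{proof}

\section{Further work}

We have not characterized all TP Riordan arrays.
Theorem \ref{pascal} is global but needs $\deg A\le1$.
Theorem \ref{local} is local, and its proof gives no explicit value of $\varepsilon$.
It would be useful to have such a value, and to find the whole region around $R^*$ in which condition (ii) is sufficient.

Theorem \ref{local} also leaves out the case $\rho_2=\rho_3$,
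as well as arrays $R^*$ with an infinite $A$-sequence, such as the ballot table and the Schr\"oder triangles.
Which PF series $A$ admit an open set of $Z$-sequences giving TP arrays, as in Corollary \ref{open},
and which lead to a product formula, as in Theorem \ref{pascal}?

Finally, Du and Li \cite{DL} proved the criteria of \cite{CLW} for recursive, consistent and quasi-consistent arrays by means of planar networks.
One may ask for explicit networks for the arrays of Corollary \ref{open}, whose recurrences can have negative coefficients.

\end{document}
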